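# Power quotients of arbitrary index of the Chinese, plactic and sylvester monoids

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $A=\{1<\dots<n\}$. Write Plax, Ch, Sylv and Com for the plactic, Chinese, sylvester and free commutative monoids on $A$. For such a monoid $M$ and vectors $\mathbf m=(m_a)$, $\mathbf p=(p_a)$ of positive integers, put
$$M(\mathbf m,\mathbf p)=M\,/\,(a^{m_a+p_a}=a^{m_a}\text{ for all }a\in A).$$
We call $m_a$ the *index* and $p_a$ the *period* of $a$. There is a natural morphism
$$\Phi: M(\mathbf m,\mathbf p)\longrightarrow M(\mathbf m,\mathbf 1)\times \mathrm{Com}(\mathbf m,\mathbf p).$$

### Previous results

Abram and Reutenauer [2] studied the stylic monoid $\mathrm{Plax}(\mathbf 1,\mathbf 1)$, whose order is a Bell number. Abram, Hivert, Mitchell, Novelli and Tsalakou [1] treated index 1 with arbitrary periods; in their notation $\sigma(a)=p_a+1$. Their main result says that, for $M=\mathrm{Plax}$ or $\mathrm{Ch}$ and $\mathbf m=\mathbf 1$, the map $\Phi$ is injective and
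$$|M(\mathbf 1,\mathbf p)|=\sum_{B\subseteq A}s_{|B|}\prod_{b\in B}p_b. \tag{1}$$
Here $s_k$ is the Bell number for Plax and the Catalan number for Ch. They also found the $2^n$ idempotents of these monoids. For the sylvester monoid they gave normal forms in index 1 and computed $|\mathrm{Sylv}(\mathbf 1,\mathbf 1)|$, but gave no formula for nonconstant periods.

Other work on these quotients, such as [3, 10], concerns the stylic monoid. I know of no earlier results for index greater than 1.

### New results

An *arc* is an interval $[i,j]\subseteq A$ with $i<j$. A *diagram* $x$ is a finite multiset of arcs, and $x_I$ is the multiplicity of $I$. Let $\ell_a(x)$ and $r_a(x)$ be the numbers of arcs of $x$ with left end $a$ and with right end $a$. Call $x$ *admissible* if for every $a$:

1. $\ell_a(x)\le m_a$ and $r_a(x)\le m_a$;
2. if $\ell_a(x)=m_a$, no arc of $x$ is properly contained in the shortest arc of $x$ with left end $a$, and likewise for $r_a$ and right ends.

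**Theorem A (Chinese monoid).** For all $\mathbf m$ and $\mathbf p$, the map $\Phi$ is injective on $\mathrm{Ch}(\mathbf m,\mathbf p)$. The words
$$\prod_{j=1}^n\Big(\prod_{i<j}(ji)^{x_{[i,j]}}\Big)j^{s_j},\qquad x\text{ admissible},\quad 0\le s_a<m_a+p_a-\max(\ell_a(x),r_a(x)),\tag{2}$$
are normal forms. Hence
$$|\mathrm{Ch}(\mathbf m,\mathbf p)|=\sum_{x\text{ admissible}}\ \prod_{a\in A}\big(m_a+p_a-\max(\ell_a(x),r_a(x))\big).\tag{3}$$
If all indices equal $m$, this is a polynomial in $m,p_1,\dots,p_n$. Its leading term in $m$ is $\mathrm{vol}(\Pi_n)\,m^{n(n+1)/2}$, where $\Pi_n$ is the polytope of nonnegative upper triangular $n\times n$ matrices with row and column sums at most 1.

For $\mathbf m=\mathbf 1$ the admissible diagrams are the nonnesting set partitions, and expanding (3) gives (1).

The plactic monoid behaves differently, although the two monoids satisfy the same theorem in index 1.

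**Theorem B (plactic monoid).**

(i) Suppose each letter has $m_a=1$ or $p_a=1$. Then $\Phi$ is injective on $\mathrm{Plax}(\mathbf m,\mathbf p)$, and
$$|\mathrm{Plax}(\mathbf m,\mathbf p)|=\sum_{w\in \mathrm{Plax}(\mathbf m,\mathbf 1)}\ \prod_{a\text{ occurs in }w}p_a .$$

(ii) Suppose a letter $a$ has $m_a,p_a\ge2$, and there are four smaller and four larger letters of index at least $m_a+3$. Then $\Phi$ is not injective.

(iii) Suppose $n\ge24$ and all letters have index $m$ and period $p$. Then $\Phi$ is injective if and only if $m=1$ or $p=1$.

**Theorem C (sylvester monoid).** Put $\sigma_a=m_a+p_a$. For all $\mathbf m$ and $\mathbf p$,
$$|\mathrm{Sylv}(\mathbf m,\mathbf p)|=\sum_{\{b_1<\dots<b_k\}\subseteq A}\ \sum_{(c_1,\dots,c_k)}\ \prod_{i=1}^k(\sigma_{b_i}-1)\,\sigma_{b_i}^{\,c_i}.$$
The inner sum is over nonnegative integers with $c_1+\dots+c_j<j$ for all $1\le j\le k$.

**Proposition D.** For all $\mathbf m$ and $\mathbf p$, both $\mathrm{Plax}(\mathbf m,\mathbf p)$ and $\mathrm{Ch}(\mathbf m,\mathbf p)$ are finite and have exactly $2^n$ idempotents.

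I do not obtain an explicit formula for the order of the plactic quotient in higher index. The alphabet sizes in Theorem B are not claimed to be optimal.

## 2. Deletion numbers

We write $|w|_a$ for the number of $a$'s in $w$. The vector of these numbers is the *evaluation* of $w$. Standard facts on tableaux are in [6]. The Knuth relations, which define Plax, are
$$xzy=zxy\quad(x\le y<z),\qquad yxz=yzx\quad(x<y\le z).$$
Reversing words together with the order of the alphabet exchanges these two families.

Fix an interval $I\subseteq A$ and $r\ge 1$. A *deletion set* of $w$ is a set of positions meeting every strictly decreasing subsequence of length $r$ with letters in $I$. Let $D_r^I(w)$ be the least size of a deletion set.

A word has no strictly decreasing subsequence of length $r$ exactly when it is a union of $r-1$ weakly increasing subsequences. Greene's theorem [7] therefore says that
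$$D_r^I(w)=\lambda_r+\lambda_{r+1}+\cdots,$$
where $\lambda$ is the shape of the tableau of the restriction of $w$ to $I$. Restriction to an interval preserves Knuth equivalence, so each $D_r^I$ is a plactic invariant. Together these numbers determine the plactic class, because a tableau is determined by the shapes of its restrictions to the intervals $[1,j]$.

A *cut* of a word is a gap between two letters or at either end. For a word on two letters, $D_2$ is the minimum, over all cuts, of the number of large letters before the cut plus the number of small letters after it. The letters counted form a deletion set.

**Lemma 1.** Let $D=D_r^I$ and $w_k=ua^kv$ for $k\ge1$. Call the displayed factor $a^k$ the *block*.

(a) $D(w_k)$ is nondecreasing in $k$.

(b) If $D(w_k)<D(w_l)$, every optimal deletion set of $w_k$ contains the whole block.

(c) $\min(D(w_k),m)$ is the same for all $k\ge m$.

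*Proof.* Part (a) is clear. If a deletion set spares a letter of the block, duplicating that letter creates no longer strictly decreasing subsequence in what remains. This proves (b), and (c) follows from (a) and (b). ∎

**Lemma 2.** Let $N>|W|$. In Plax we have $a^{N+1}Wa^N=a^NWa^{N+1}$. If no letter of $W$ exceeds $a$, we also have $a^NWa=a^{N+1}W$.

*Proof.* In each identity the two sides have the same evaluation. It therefore suffices to compare $D=D_r^I$ for $r\ge2$.

Deleting $W$ shows that $D(a^NWa^N)<N$. By Lemma 1(b), lengthening either block leaves $D$ unchanged. This gives the first identity.

Likewise $D(a^{N+1}W)=D(a^NW)$. This equals $D(a^NWa)$, because the last $a$ lies in no strictly decreasing subsequence of length at least 2. ∎

## 3. Proof of Theorem A

In this section $=$ denotes equality in Ch, and $\equiv$ denotes equality in $\mathrm{Ch}(\mathbf m,\mathbf p)$.

### 3.1 Staircases

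The Chinese relations are $cba=cab=bca$ for $a\le b\le c$. Associate the word $ji$ to the arc $[i,j]$, and the word $a$ to the *point* $[a,a]$. A *staircase* is a finite multiset of arcs and points.

The cross-section theorem of [5] says that each element of Ch has exactly one representative of the form (2), when $x$ and the $s_a\ge0$ are unrestricted. So elements of Ch correspond to staircases. We write $x(w)$ for the diagram of $w$. A staircase is determined by its diagram and evaluation, since $|w|_a=s_a+\ell_a+r_a$.

The word $ji$ commutes with every letter in $[i,j]$, so nested intervals commute. Write $[i,j]\prec[i',j']$ if $i<i'$ and $j<j'$. Two intervals are incomparable exactly when they are nested. Consequently, *the members of a staircase may be multiplied in any order extending $\prec$*.

If $y_1,\dots,y_q\le a$ and $q\le k$, induction on $q$ gives
$$a^ky_1\cdots y_q=(ay_1)\cdots(ay_q)\,a^{k-q}.\tag{4}$$
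The factors on the right commute, so this element does not depend on the order of the $y_i$. The symmetric statement holds for $y_1\cdots y_qa^k$ with all $y_i\ge a$.

For $0\le i<j\le n+1$ and a cut $s$ of $w$, put
$$c_{ij}(s)=\#\{\text{letters}\ge j\text{ before }s\}+\#\{\text{letters}\le i\text{ after }s\},\qquad E_{ij}(w)=\min_s c_{ij}(s).$$
These statistics are in the spirit of the bicyclic images of Ch in [9].

Send the letters $\le i$ to one small letter and the letters $\ge j$ to one large letter, and erase the others. Each Chinese relation becomes a Knuth relation or a trivial equality, and $E_{ij}$ is $D_2$ of the image. Thus $E_{ij}$ is a Chinese invariant to which Lemma 1 applies. Moreover,
$$E_{ij}(w)=\#\{\text{arcs of }x(w)\text{ containing }[i,j]\}.\tag{5}$$
Indeed, in the word (2) each such arc contributes at least 1 to every cut. Equality holds at the cut separating the intervals with right end less than $j$ from the rest.

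### 3.2 Reducing a diagram

For any arc $I=[i,j]$, let $L_x(I)$ be the number of arcs of $x$ that contain $I$ and have left end $i$. Define $R_x(I)$ in the same way using the right end $j$. For $x=x(w)$, equation (5) gives
$$L_x(I)=E_{ij}-E_{i-1,j},\qquad R_x(I)=E_{ij}-E_{i,j+1},\qquad x_I=E_{ij}-E_{i-1,j}-E_{i,j+1}+E_{i-1,j+1}.\tag{6}$$

Call $I$ *heavy* if $L_x(I)\ge m_i$ or $R_x(I)\ge m_j$. Call it *covered* if it is contained in a heavy arc. The arc $I$ need not occur in $x$. Its heaviness depends only on the multiplicities of arcs containing it.

Define a diagram $x^*\le x$ as follows.

- An uncovered arc keeps its multiplicity.
- An arc properly contained in a heavy arc gets multiplicity 0.
- A maximal heavy arc gets the least multiplicity that keeps it heavy.

Arcs properly containing a maximal heavy arc are uncovered. Hence the maximal heavy arcs of $x$ remain heavy for $x^*$. Also, $x^*$ is determined by the set of covered arcs and the multiplicities of the uncovered arcs.

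**Lemma 3.** The diagram $x^*$ is admissible. If $x$ is admissible, then $x^*=x$.

*Proof.* Given condition 1 of admissibility, condition 2 says exactly that no arc of the diagram is properly contained in a heavy arc. This property holds for $x^*$ by construction.

Suppose $r_a(x^*)>m_a$. The shortest arc of $x^*$ with right end $a$ is then heavy. It occurs in $x^*$, so it is a maximal heavy arc of $x$. But it stays heavy when one copy is removed, contradicting the definition of $x^*$. The argument for $\ell_a$ is symmetric.

If $x$ is admissible, the second rule changes nothing. By condition 1, removing a copy of an arc leaves that arc not heavy, so the third rule changes nothing either. ∎

### 3.3 Invariants of the quotient

**Lemma 4.** If $w=ua^kv$ and $w'=ua^{k+1}v$ with $k\ge m_a$, then $x(w)^*=x(w')^*$.

*Proof.* We first show that if $E_{ij}(w)\ne E_{ij}(w')$, then $[i,j]$ lies in an arc that is heavy for both words.

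The case $i<a<j$ is impossible, so by symmetry assume $j\le a$. By Lemma 1(b), a cut $s$ of $w$ minimizing $c_{ij}$ lies after the block. For every cut $t$,
$$c_{ia}(t)=c_{ij}(t)-\#\{\text{letters in }[j,a-1]\text{ before }t\}.$$
So $c_{ia}(t)\ge c_{ia}(s)$ for $t\le s$, and $c_{ia}$ has a minimizing cut after the block. At that cut, $c_{i,a+1}\le c_{ia}-k$. Therefore
$$E_{ia}(w)-E_{i,a+1}(w)\ge k\ge m_a.$$
Passing to $w'$ preserves $E_{i,a+1}$ and does not decrease $E_{ia}$. By (6), the arc $[i,a]\supseteq[i,j]$ is heavy for both words, as claimed.

Let $K$ be the set of arcs contained in an arc that is heavy for both words. If $I\notin K$, no interval containing $I$ is in $K$. By the claim and (6), the numbers $x_I$, $L_x(I)$ and $R_x(I)$ agree for the two words. In particular $I$ is heavy for neither, since otherwise it would be heavy for both and lie in $K$.

Thus $K$ is the set of covered arcs for each word, and the multiplicities outside $K$ agree. ∎

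**Lemma 5.** If $w=ua^kv$ and $x=x(w)$, then $|w|_a\ge k+\min(\ell_a(x),r_a(x))$.

*Proof.* By (5), $r_a=E_{a-1,a}-E_{a-1,a+1}$ and $\ell_a=E_{a,a+1}-E_{a-1,a+1}$. The cost $c_{a-1,a+1}$ ignores the letter $a$, so it has a minimizing cut that does not split the block.

If this cut is before the block, evaluating $c_{a-1,a}$ there gives $r_a\le|w|_a-k$. If it is after the block, evaluating $c_{a,a+1}$ gives $\ell_a\le|w|_a-k$. ∎

### 3.4 Reduction to normal form

**Lemma 6.** Let $y$ be obtained from $x$ by removing one copy of an arc $J$. If $J$ is covered for $y$, then staircases with diagrams $x$ and $y$ and equal evaluations are equivalent under $\equiv$.

*Proof.* The second staircase arises from the first by replacing $J$ with its two endpoints. By symmetry, assume that $y$ contains a multiset $\Gamma$ of $m=m_a$ arcs $[i_1,a],\dots,[i_m,a]$, all containing $J$. By (4), their product is $G=a^mi_1\cdots i_m$.

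Call the remaining members of either staircase *inner* if they are contained in $J$, and *outer* otherwise. The outer members of the two staircases are the same. Let $u$ be the product of the outer members $K$ with $K\prec F$ for some $F\in\Gamma\cup\{J\}$. Let $v$ be the product of the other outer members. Let $W$ and $W'$ be the products of the inner members of the two staircases. All these products are taken in orders extending $\prec$.

Two observations show that $uGWv$ and $uGW'v$ also list their members in orders extending $\prec$.

- Each $F\in\Gamma\cup\{J\}$ is nested with every inner member and every member of $\Gamma$. So none of these members is below a member of $u$.
- An outer member below an inner member is below $J$. So no member of $v$ is below an inner member. By definition and transitivity, none is below a member of $\Gamma$ or of $u$ either.

These two words therefore represent the two staircases. The words $W$ and $W'$ have equal evaluations and use only letters $\le a$. For a large multiple $N$ of $p_a$, equation (4) gives
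$$GW\equiv a^{m+N}i_1\cdots i_mW=a^{m+N}i_1\cdots i_mW'\equiv GW'.\qquad∎$$

**Proposition 7.** We have $w\equiv w'$ if and only if both of the following hold.

- The diagrams $x(w)^*$ and $x(w')^*$ are the same diagram $z$.
- For each $a$, the numbers $|w|_a$ and $|w'|_a$ are either equal, or congruent modulo $p_a$ and both at least $h_a=m_a+\min(\ell_a(z),r_a(z))$.

Each class contains exactly one word (2).

*Proof.* By Lemma 4, $z$ is invariant. By Lemma 5 and $z\le x(w)$, a word containing $a^{m_a}$ as a factor has $|w|_a\ge h_a$. Hence both conditions are necessary.

For the converse, start from the staircase of $w$ and remove the arcs of $x(w)-z$ one at a time. Each is covered for $z$, so Lemma 6 applies at every step. We reach the staircase with diagram $z$ and the evaluation of $w$.

In that staircase, the $s_a$ points $a$ and the $r_a$ arcs with right end $a$ form an antichain. They can therefore be multiplied consecutively, and by (4) they produce a factor $a^{s_a+r_a}$. If $s_a+r_a\ge m_a+p_a$, then $s_a\ge p_a$, and the power relation removes $p_a$ points. The same holds with $\ell_a$ in place of $r_a$. We thus reach a word (2).

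In a word (2), each $a$ occurs fewer than $h_a+p_a$ times. Together with Lemma 3, this shows that two words (2) satisfying the two conditions are identical. This proves sufficiency and uniqueness. ∎

Proposition 7 gives the normal forms and formula (3). Neither $z$ nor the $h_a$ depend on $\mathbf p$. So two words that are equal in $\mathrm{Ch}(\mathbf m,\mathbf 1)$ and have evaluations congruent modulo $\mathbf p$ are equal in $\mathrm{Ch}(\mathbf m,\mathbf p)$. Hence $\Phi$ is injective.

Finally, let all indices equal $m$. The factor for $a$ in (3) counts the integers $0\le d_a\le m-\max(\ell_a,r_a)$, with weight $p_a$ if $d_a=0$ and weight 1 otherwise. Form the matrix with the $d_a$ on the diagonal and the $x_{[i,j]}$ above it. Then (3) is a weighted count of lattice points of $m\Pi_n$.

The weight and condition 2 depend only on which entries vanish and which row and column sums equal $m$. They are therefore constant on the relative interior of each face. In the interior of the polytope, condition 2 holds and the weight is 1.

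The polytope $\Pi_n$ is a bipartite matching polytope, so its vertices are integral. By Ehrhart's theorem [4], the number of lattice points in the relative interior of $mF$ is a polynomial in $m\ge1$ of degree $\dim F$, for each face $F$. For $F=\Pi_n$ its leading coefficient is the volume. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B(i)

Now $=$ denotes equality in Plax, and $\equiv$ denotes equality in $\mathrm{Plax}(\mathbf m,\mathbf p)$.

Let $a$ be a letter with $p_a>1$, so that $m_a=1$. For a word $w$ containing $a$, let $\delta_aw$ be obtained by doubling one occurrence of $a$. Below, $N$ is large and congruent to 1 modulo $p_a$.

The class of $\delta_aw$ does not depend on the chosen occurrence, because Lemma 2 gives
$$a^2Wa\equiv a^{N+1}Wa^N=a^NWa^{N+1}\equiv aWa^2.$$

Next we check that $\delta_a$ respects each application of a defining relation. This is clear if some $a$ lies outside the rewritten factor, or if the relation is the power relation of $a$. By symmetry, it remains to treat $xzy=zxy$ with $x\le y<z$.

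- If $a=y$, double the last letter on both sides.
- If $a=x$, then $xxzy=xzxy=zxxy$.
- If $a=z$, then Lemma 2 gives $xzzy=xzyz=zxyz\equiv z^Nxyz=z^{N+1}xy\equiv zzxy$.

So $\delta_a$ is well defined on the classes containing $a$. These operators commute, and $\delta_a^{p_a}$ is the identity.

Each step of a derivation in $\mathrm{Plax}(\mathbf m,\mathbf 1)$ either holds in $\mathrm{Plax}(\mathbf m,\mathbf p)$ or applies some $\delta_a^{\pm1}$. If such a derivation leads from $w$ to $w'$, the total exponent of $\delta_a$ is $|w'|_a-|w|_a$. Hence $w\equiv w'$ whenever their evaluations are congruent modulo $\mathbf p$. This proves injectivity.

Doubling realizes every choice of residues for the letters that occur. This gives the counting formula. ∎

## 5. Proof of Theorem B(ii) and (iii)

Fix $m,p\ge2$. In this section digits denote letters of $\{1,\dots,9\}$. Let $\approx$ be the congruence generated by the Knuth relations and $5^{m+1}=5^m$. Let $\equiv$ be the one generated by the Knuth relations and $5^{m+p}=5^m$. Put
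$$L=(54321)^{m-1}\,75432,\qquad R=87653\,(98765)^{m-1},$$
$$U_j=L\;874\;5^j\;6463\;R,\qquad V_j=L\;87464\;5^j\;63\;R.$$
The words $U=U_1$ and $V=V_1$ have the same evaluation.

**Proposition 8.** $U\approx V$, but $U\not\equiv V$.

### 5.1 Proof that $U\approx V$

We use the row bumping identities of Plax. Let $\rho$ be a weakly increasing word. Then $\rho c=b\rho'$, where $c$ replaces the leftmost letter $b>c$ of $\rho$. Dually, $c\rho=\rho'b$, where $c$ replaces the rightmost letter $b<c$. If there is no such $b$, the letter $c$ simply extends the row.

In $U_j$, use $646=664$. Then insert the letters of $L\,87$, from right to left, into the row $4\,5^j\,66$. After $87$ the row is $4\,5^j\,68$. After $75432$ it is $4\,5^{j+1}\,78$. Each factor $54321$ adds one more 5. Thus in Plax
$$U_j=4\;5^{m+j}\;78\;(4321)^{m-1}\;6432\;76\;43\;R.$$

In $V_j$, use $464=644$. Then insert the letters of $3R$, from left to right, into the row $44\,5^j\,6$. After $3$ the row is $34\,5^j\,6$. After $87653$ it is $33\,5^{j+1}\,6$. Each factor $98765$ adds one more 5. Thus in Plax
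$$V_j=L\;876\;4\;8764\;(9876)^{m-1}\;33\;5^{m+j}\;6.$$

Hence $U_1\approx U_0=V_0\approx V_1$.

### 5.2 Properties of the class of $U$

From now on, a pattern such as 654 means a subsequence, not necessarily a factor. Define
$$\alpha=D_2^{[4,5]},\quad \beta=D_2^{[5,6]},\quad \Delta=D_2^{[4,6]},\quad \theta_1=D_3^{[3,6]},\quad\theta_2=D_3^{[4,7]},\quad\theta_3=D_4^{[4,8]}.$$

**Lemma 9.** Every $w\approx U$ has the following properties.

- **(P1)** It contains no 654.
- **(P2)** It contains 8765, and $\alpha,\beta\ge m$, $D_3^{[3,5]}\ge2$ and $D_3^{[5,7]}\ge2$.
- **(P3)** No 7 precedes the first 5, no 87 precedes the second 5, and no 3 follows the last 5.
- **(P4)** Some 3 follows the last 4.

*Proof.* By Lemma 1(c), each $\min(D_r^I,m)$ is invariant under $\approx$. Properties (P1) and (P2) hold for $U$ by inspection, so they hold for $w$.

The word $U$ has no strictly decreasing subsequence of length 6. Such a subsequence containing 9 would lie in the final $(98765)^{m-1}$, and one containing 1 would lie in the initial $(54321)^{m-1}$. Any other uses letters of $[2,8]$. It omits one of 4, 5, 6 by (P1). It also omits 2 or 8, since every 2 precedes every 8.

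So $w$ has no such subsequence either. Like $U$, it contains 54321 and 98765, and it has $D_4^{[2,5]}\ge2$. Thus its first 5 is followed by 4321, its second 5 is followed by 432, and its last 5 is preceded by 9876. This gives (P3).

The restriction of $U$ to $[3,4]$ is $(43)^m4433$. Hence $D_2^{[3,4]}(w)=m+2=|w|_4$. If no 3 followed the last 4, the other 4's would form a smaller deletion set. This gives (P4). ∎

By (P1), the patterns that a deletion set must meet are as follows.

| Statistic | Patterns |
|---|---|
| $\theta_1$ | 543, 643, 653 |
| $\theta_2$ | 754, 764, 765 |
| $\theta_3$ | 8754, 8764, 8765 |

For cuts $s$ and $t$, let $X_s$ consist of the 5's before $s$ and the 4's after $s$. Let $Y_t$ consist of the 6's before $t$ and the 5's after $t$. Then
$$\alpha=\min_s|X_s|,\qquad\beta=\min_t|Y_t|,\qquad\Delta=\min_{s\le t}\big(|X_s|+|Y_t|\big).$$
So $\Delta\ge\alpha+\beta$, with equality exactly when there are optimal cuts $s\le t$. If optimal cuts satisfy $t<s$, every 5 lies in $X_s\cup Y_t$. Therefore
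$$|w|_5>\alpha+\beta\quad\Longrightarrow\quad\Delta=\alpha+\beta.\tag{7}$$

**Lemma 10.** Let $w=u5^kv\approx U$ with $k\ge m$, and let $w^+=u5^{k+p}v$. Suppose $w$ has $\alpha\le m+1$, $\beta=m$ and $\Delta=\alpha+\beta$.

(a) If $\theta_2(w)\ge m+2$ and $\theta_3(w)\ge m+1$, then $\alpha(w^+)=\alpha(w)$.

(b) If $\theta_1(w)\ge m+2$, then $\beta(w^+)=\beta(w)$.

*Proof.* Choose optimal cuts $s\le t$ in $w$.

(a) Suppose $\alpha$ increases. By Lemma 1(b), $X_s$ contains the block. The rest $X'$ of $X_s$ has at most one element. The set $Y_t\cup X'$ meets every 65, every 64, and every 54 whose 5 is outside the block.

If the block contains the first 5, then no 7 precedes it, by (P3). So $Y_t\cup X'$ meets every 754, 764 and 765. This gives $\theta_2(w)\le m+1$, a contradiction.

Otherwise $X'$ consists of the first 5, the block begins at the second 5, and no 4 follows $s$. By (P3) there is no 8754. The set $Y_t$ meets every 65 and every 64. This gives $\theta_3(w)\le m$, again a contradiction.

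(b) Suppose $\beta$ increases. Then $Y_t$ contains the block, and equals it because $\beta=m\le k$. So every 6 is after $t$, and the 5's after $t$ are exactly those of the block. The block thus contains the last 5, and by (P3) there is no 653. The set $X_s$ meets every 54 and every 64. This gives $\theta_1(w)\le m+1$, a contradiction. ∎

### 5.3 Proof that $U\not\equiv V$

Let $S$ be the set of words $w\approx U$ such that $|w|_5$ is congruent to $2m+1$ modulo $p$ and
$$\alpha=m+1,\quad\beta=m,\quad\Delta=2m+1,\quad\theta_1\ge m+2,\quad\theta_2\ge m+2,\quad\theta_3\ge m+1.$$

**The word $U$ lies in $S$.** Its restriction to $[4,6]$ is $(54)^m\,45646\,(65)^m$, which has $2m+1$ letters 5. There are $m+1$ disjoint patterns 54 and $m$ disjoint patterns 65. The cuts $s$ and $t$ just before and just after the middle 5 give $|X_s|=m+1$ and $|Y_t|=m$. This yields the values of $\alpha$, $\beta$ and $\Delta$.

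The lower bounds come from disjoint patterns in $U=L\cdot87456463\cdot R$:

| | in $L$ | in the middle | in $R$ |
|---|---|---|---|
| $\theta_1$ | $m$ copies of 543 | 643 | 653 |
| $\theta_2$ | 754 | 754 | $m$ copies of 765 |
| $\theta_3$ | none | 8754 | $m$ copies of 8765 |

**The word $V$ does not lie in $S$**, since it has $m+1$ disjoint patterns 65.

The set $S$ is closed under Knuth moves. It remains to show that, for $w=u5^kv$ and $w^+=u5^{k+p}v$ with $k\ge m$, we have $w\in S$ if and only if $w^+\in S$.

If $w\in S$, then $\alpha$ and $\beta$ are unchanged in $w^+$ by Lemma 10. The $\theta_i$ do not decrease. By (P1), the 5's followed by a 4 are distinct from the 5's preceded by a 6, so every word $w\approx U$ satisfies
$$|w|_5\ge\alpha+\beta.\tag{8}$$
Thus $|w^+|_5>2m+1$, and (7) gives $\Delta(w^+)=2m+1$. So $w^+\in S$.

Conversely, suppose $w^+\in S$. By (P2) and monotonicity, $\beta(w)=m$ and $\alpha(w)\in\{m,m+1\}$. By (8), $|w|_5\ge2m$. Since $p\ge2$, the congruence condition forces $|w|_5\ge2m+1$. We verify the other conditions for $w$ in four steps.

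**Step 1: $\theta_2(w)\ge m+2$.** Otherwise, by Lemma 1(b), an optimal deletion set consists of the block and a set $Z$ with $|Z|\le1$. Some 6 precedes the block, since otherwise $Z$ would meet every 765, contrary to (P2). So no 4 follows the block, and $Z$ meets every 754 and 764, both in $w$ and in $w^+$. Adding an optimal deletion set for $\beta(w^+)$ gives $\theta_2(w^+)\le m+1$, a contradiction.

**Step 2: $\theta_3(w)\ge m+1$.** Otherwise the block alone is an optimal deletion set. Since $w$ contains 8765, some 6 precedes the block, and so no 4 follows it. Hence neither word contains 8754 or 8764. This gives $\theta_3(w^+)\le\beta(w^+)=m$, a contradiction.

**Step 3: $\alpha(w)=m+1$ and $\Delta(w)=2m+1$.** If $\alpha(w)=m$, then (7) gives $\Delta(w)=\alpha(w)+\beta(w)$. Steps 1 and 2 and Lemma 10(a) then give $\alpha(w^+)=m$, a contradiction. So $\alpha(w)=m+1$, and $2m+1\le\Delta(w)\le\Delta(w^+)=2m+1$.

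**Step 4: $\theta_1(w)\ge m+2$.** Otherwise an optimal deletion set consists of the block and a set $Z$ with $|Z|\le1$. Some 4 follows the block, since otherwise $Z$ would meet every 543, contrary to (P2). So no 6 precedes the block, and $Z$ meets every 643 and 653 in both words.

Let $X$ be an optimal deletion set for $\alpha(w^+)$. It meets every 543. Since $|X|=m+1<k+p$, it spares a 5 of the block, and so it contains the last 4. We derive $\theta_1(w^+)\le m+1$, which is a contradiction.

If there is no 643 or 653, the set $X$ gives this bound. Otherwise $Z=\{z\}$, where $z$ lies in a 643 or 653, and $k=m$. Since $\alpha(w)=m+1>k$, some 5 outside the block precedes the last 4. By (P1) no 6 precedes this 5, so it is not $z$.

This 5, the last 4, and any later 3 form a 543 in $w$ that avoids the block. That pattern must contain $z$, and a later 3 exists by (P4). There are two possibilities.

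- If $z$ is the last 4, then $z\in X$, and $X$ is a deletion set for $\theta_1(w^+)$.
- If $z$ is the only 3 after the last 4, replace the last 4 by $z$ in $X$. The result is a deletion set for $\theta_1(w^+)$.

Both give the required contradiction. Hence $w\in S$, and Proposition 8 is proved. ∎

### 5.4 Conclusion

In $U$, the letters $1,2,3,4,6,7,8,9$ occur respectively
$$m-1,\quad m,\quad m+2,\quad m+2,\quad m+2,\quad m+2,\quad m+1,\quad m-1$$
times. Power relations of index at least $m+3$ for these letters can never be applied. Nor can relations involving absent letters. So Proposition 8 proves (ii).

For (iii), the "if" direction is (i). Now let $m,p\ge2$. For each letter $b\ne5$, divide its occurrences from left to right into consecutive groups of size $m-1$, the last possibly smaller. Rename the groups $b_1<b_2<\cdots$, placing these new letters where $b$ stood in the order. This defines an injective map $w\mapsto w^\sharp$ on the $\approx$-class of $U$. It uses at most
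$$1+2+4+4+1+4+4+3+1=24$$
letters.

The words $w$ and $w^\sharp$ have the same standardization. Knuth moves depend only on the standardization and never interchange equal letters. So the Knuth moves on $w^\sharp$ are exactly the images of those on $w$. The same holds for the power relation of 5. No other power relation applies to $w^\sharp$, because every other letter occurs fewer than $m$ times.

Hence $U^\sharp$ and $V^\sharp$ are distinct in $\mathrm{Plax}(\mathbf m,\mathbf p)$ and have the same image under $\Phi$. ∎

## 6. Proof of Theorem C

By [8], sylvester classes correspond to binary search trees in which each label is weakly greater than the labels in its left subtree and strictly smaller than those in its right subtree. The tree of a word is built by leaf insertion from right to left. Recursively reading the right subtree, the left subtree and the root gives a word of the class.

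**Normal forms.** We extend the normal forms of [1]. A *chain* is a maximal sequence of nodes with the same label, each the left child of the previous one. Among the nodes with a given label, only the topmost can have a right child.

The tree of $ua^kv$ is obtained from that of $uav$ by stretching one node into a left path of $k$ nodes. So a power relation changes only the length of one chain, between two values that are at least $m_a$ and differ by $p_a$. Conversely, each chain is a factor of the reading word, so every such change is possible. The elements of $\mathrm{Sylv}(\mathbf m,\mathbf p)$ therefore correspond to the trees in which each chain labelled $a$ has length at most $\sigma_a-1$.

**Counting.** Take such a tree with label set $\{b_1<\dots<b_k\}$. Splice out every node except the topmost one of each label. This leaves a search tree $T$ with distinct labels. Regard its empty subtrees as leaves, so that every node has two outgoing edges. Let $c_i$ be the number of nodes on the rightmost branch of the left subtree of $b_i$.

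The removed copies of $b_i$ lie on the path that leaves $b_i$ to the left and then goes right until it reaches a leaf. This path has $c_i+1$ edges. The paths for different labels are edge-disjoint, and placing any numbers of copies on their edges gives a search tree.

Copies on the first edge prolong the chain of the topmost $b_i$, which gives $\sigma_{b_i}-1$ choices. Each other edge gives $\sigma_{b_i}$ choices. Thus $T$ contributes $\prod_i(\sigma_{b_i}-1)\sigma_{b_i}^{c_i}$.

Finally, $T$ is built uniquely by adding its labels in increasing order. At step $j$, the last $c_j$ nodes of the current rightmost branch, with their subtrees, become the left subtree of $b_j$, and $b_j$ ends that branch. The branch then has $j-(c_1+\dots+c_j)\ge1$ nodes. So $T\mapsto(c_1,\dots,c_k)$ is a bijection onto the sequences in the theorem. ∎

## 7. Proof of Proposition D

The Chinese quotient is finite by Theorem A. In Plax, a column satisfies $(b_k\cdots b_1)^r=b_k^r\cdots b_1^r$, since these are the column and row readings of one tableau. So in the tableau of a shortest representative, every column occurs fewer than $\max_a(m_a+p_a)$ times. Hence the plactic quotient is finite.

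For each $B=\{b_1<\dots<b_k\}\subseteq A$, the elements whose set of letters is $B$ form a finite nonempty semigroup, which contains an idempotent. We show that it is unique. This is clear for $k\le1$, so let $k\ge2$. Let $w$ represent such an idempotent. Every power $w^N$ represents it too, and $p_b$ divides $|w|_b$ for each $b$.

In the Chinese case, $E_{b_1b_k}(w^N)\ge N-1$. For large $N$, the diagram $x(w^N)^*$ therefore consists of $\min(m_{b_1},m_{b_k})$ copies of $[b_1,b_k]$. Proposition 7 now gives uniqueness.

In the plactic case, $D_k^A(w^N)\ge\lfloor N/k\rfloor$, so the tableau of $w^N$ has at least this many full columns. For large $N$ we get $w^N=b_k^r\cdots b_1^r\,W$ with $r\ge\max_a m_a$.

Absorb the letters of $W$ one at a time. If the next letter is $b_i$, raise the exponent of $b_i$ by a large multiple of $p_{b_i}$ and apply the second identity of Lemma 2. The idempotent is thus represented by $b_k^{e_k}\cdots b_1^{e_1}$, where $e_i\ge m_{b_i}$ and $p_{b_i}$ divides $e_i$. All such words are equal in the quotient. ∎

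## References

1. A. Abram, F. Hivert, J. D. Mitchell, J.-C. Novelli, M. Tsalakou, *Power quotients of plactic-like monoids*, Proceedings of GASCom 2024, EPTCS, 12–17; arXiv:2406.16387.
2. A. Abram, C. Reutenauer, *The stylic monoid*, Semigroup Forum 105 (2022); arXiv:2106.06556.
3. A. Abram, C. Reutenauer, F. Saliola, *Quivers of stylic algebras*, arXiv:2210.13375.
4. M. Beck, S. Robins, *Computing the Continuous Discretely*, Springer, 2007.
5. J. Cassaigne, M. Espie, D. Krob, J.-C. Novelli, F. Hivert, *The Chinese monoid*, Internat. J. Algebra Comput. 11 (2001), 301–334.
6. W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.
7. C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974), 254–265.
8. F. Hivert, J.-C. Novelli, J.-Y. Thibon, *The algebra of binary search trees*, Theoret. Comput. Sci. 339 (2005), 129–165.
9. J. Jaszuńska, J. Okniński, *Structure of Chinese algebras*, arXiv:1009.5847.
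10. I. Stein, *From stylic monoid to Catalan monoid*, arXiv:2610.07983.
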